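\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label=(\roman*), ref=\roman*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rpc}{rpc}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Lipschitz embeddings of WCG spaces into $c_0(\Gamma)$]{Lipschitz embeddings of weakly compactly generated spaces into $c_0(\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

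\begin{document}

\begin{abstract}
  We study which non-separable Banach spaces satisfy the conclusion of
  Aharoni's embedding theorem. We prove in ZFC that every weakly compactly
  generated space of density $\aleph_n$, and in particular every reflexive
  one, embeds into the positive cone of $c_0(\omega_n)$ with distortion
  $4n+3+\eps$, and that the constant $4n+3$ is optimal. It follows that a
  superreflexive space admits a bi-Lipschitz embedding into some
  $c_0(\Gamma)$ exactly when its density is less than $\aleph_\omega$.
  For larger densities we compute the point character of all Plichko spaces
  of non-trivial cotype, which settles the cases left open for the spaces
  $L_p(\mu)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A map $F$ from a metric space $(M,d)$ into a Banach space is a
\emph{bi-Lipschitz embedding with distortion at most $D$} if there is $s>0$
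such that
\begin{equation*}
  s\,d(x,y)\le\|F(x)-F(y)\|\le sD\,d(x,y)\quad\text{for all }x,y\in M.
\end{equation*}

Aharoni \cite{aha} proved that every separable metric space has such an
embedding into the positive cone $c_0^+$ of $c_0$. The optimal distortion is
$3$ for embeddings into $c_0^+$ (Pelant \cite{pel}) and $2$ for embeddings
into $c_0$ (Kalton and Lancien \cite{kl}). The corresponding problem for
non-separable Banach spaces, with $c_0(\Gamma)$ as the target, has been
considered in \cite{pel,phk,glz,swi,hs,hjs}. It is closely tied to a question
of A.~H.~Stone on uniform covers. Indeed, by results of Pelant and Swift, a
Banach space embeds bi-Lipschitzly into some $c_0(\Gamma)$ if and only if it
embeds uniformly, if and only if it embeds coarsely, and if and only if each
of its uniform covers has a point-finite uniform refinement (see
\cite[Theorem~14]{hjs}).

Not every space has these properties. In \cite{phk} it was shown that
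$C[0,\omega_1]$, whose density is $\aleph_1$, does not embed uniformly into
any $c_0(\Gamma)$. Large density is an obstruction as well. The spaces
$\ell_p(\omega_\omega)$, $1\le p<\infty$, do not embed \cite{pr}, and neither
does any space of non-trivial cotype and density at least $\aleph_\omega$
(\cite[Corollary~21]{hjs}, which improves \cite[Theorem~A]{hs}).

On the positive side, Avart, Komj\'ath and R\"odl \cite{akr} showed that
$\ell_1(\omega_n)$ has the above covering property for every integer $n$.
H\'ajek, Johanis and Schlumprecht \cite[Corollary~26]{hjs} extended this, for
densities below $\aleph_\omega$, to subspaces of $L_p(\mu)$ and of Banach
lattices of non-trivial cotype which have an unconditional basis or a weak
unit. Their proofs transport the unit ball into $\ell_1(\Gamma)$ by a uniform
homeomorphism, and this is not possible for a general reflexive space. As far
as we know, the problem has remained open for reflexive spaces, and even for
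superreflexive spaces of density $\aleph_1$.

Here we solve it for all weakly compactly generated (WCG) spaces of density
less than $\aleph_\omega$. Section~\ref{sec:prelim} introduces a class which
contains the WCG spaces, the spaces with a $1$-norming Markushevich basis,
the order continuous Banach lattices and the preduals of von Neumann
algebras. It also contains the combinatorial tools. In
Section~\ref{sec:embed} we prove that every space of density $\aleph_n$ in
this class embeds into $c_0^+(\omega_n)$ with distortion at most $4n+3+\eps$
(Theorem~\ref{thm:main}). For $n=0$ one recognises Pelant's constant, and
Theorem~\ref{thm:sharp} shows that $4n+3$ is optimal for every $n$, already
for renormings of Hilbert spaces. Under a cotype assumption we obtain in
Theorem~\ref{thm:summary} that embeddability depends on the density alone.
Section~\ref{sec:pc} deals with the point character, a cardinal which
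measures the failure of the covering property. In Corollary~\ref{cor:pc} we
compute it for all Plichko spaces of non-trivial cotype and density at least
$\aleph_\omega$. This closes the gap between the two bounds of
\cite[Corollary~25]{hjs}, which were obtained in answer to a problem from
\cite{akr} and which leave undecided, for instance, the case of
$\ell_p(\omega_{\omega+1})$ with $p>2$.

\section{Notation and preliminaries}\label{sec:prelim}

Scalars are real, and complex spaces are regarded as real ones. We write
$B(x,r)$ for the closed ball with centre $x$ and radius $r$, $\dens X$ for
the density of $X$, and $c_0^+(I)$ for the cone of non-negative elements of
$c_0(I)$. The letter $n$ always stands for a non-negative integer,
$[\Gamma]^n$ is the family of $n$-element subsets of $\Gamma$, and
$\kappa^{+n}$ is the $n$-th successor of the cardinal $\kappa$. We use no
axioms beyond ZFC. Background can be found in \cite{hmvz} for non-separable
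Banach spaces and in \cite{jec} for set theory.

A Banach space is \emph{weakly compactly generated} if it is the closed
linear span of a weakly compact set. A subspace $Z\subseteq X^*$ is
\emph{norming} if
\begin{equation*}
  \|x\|_Z=\sup\{f(x):f\in Z,\ \|f\|\le1\}
\end{equation*}
is an equivalent norm on $X$, and \emph{$1$-norming} if
$\|\cdot\|_Z=\|\cdot\|$. A norming subspace $Z$ is $1$-norming for
$\|\cdot\|_Z$.

We call $(e_\gamma)_{\gamma\in\Gamma}\subseteq X$ a \emph{null generating
family} if its linear span is dense in $X$ and the subspace
\begin{equation*}
  \{f\in X^*:(f(e_\gamma))_{\gamma\in\Gamma}\in c_0(\Gamma)\}
\end{equation*}
is $1$-norming. Every subfamily is then a null generating family of its
closed linear span. Hence a subspace of $X$ of infinite density $\kappa$ is
contained in a subspace which has a null generating family of cardinality at
most $\kappa$.

\begin{proposition}\label{prop:examples}
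  The following spaces have a null generating family:
  \begin{enumerate}
  \item\label{ex:wcg} WCG spaces;
  \item\label{ex:mb} spaces with a $1$-norming Markushevich basis;
  \item\label{ex:lat} Banach lattices with order continuous norm;
  \item\label{ex:vn} preduals of von Neumann algebras.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (\ref{ex:wcg}). By the theorem of Amir and Lindenstrauss \cite{al} (see
  \cite[Chapter~6]{hmvz}), a WCG space has a Markushevich basis $(e_\gamma)$
  such that $\{e_\gamma:\gamma\in\Gamma\}\cup\{0\}$ is weakly compact. A weak
  cluster point of a sequence of distinct basis vectors is annihilated by all
  coordinate functionals, so it is $0$. Thus
  $(f(e_\gamma))\in c_0(\Gamma)$ for every $f\in X^*$.

  (\ref{ex:mb}). A linear combination of coordinate functionals vanishes at
  all but finitely many basis vectors.

  For the other two cases, suppose that $X$ is the closed linear span of WCG
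  subspaces $X_i$, and that the functionals which vanish on all but finitely
  many $X_i$ form a $1$-norming subspace. Then the union of the families
  found in (\ref{ex:wcg}) for the spaces $X_i$ is a null generating family of
  $X$.

  (\ref{ex:lat}). Such a lattice is the unconditional sum of disjoint bands
  $X_i$ with weak units $u_i$ \cite[Proposition~1.a.9]{lt}. Each $X_i$ is the
  closed linear span of the weakly compact order interval $[0,u_i]$. The
  projections onto finite sums of these bands are contractive and converge
  pointwise to the identity, so the previous paragraph applies.

  (\ref{ex:vn}). Write the unit of the algebra $\mathcal M$ as a sum of
  orthogonal $\sigma$-finite projections $p_i$. The predual of a
  $\sigma$-finite algebra is WCG (see \cite{bhk}), and each
  $p_i\mathcal M_*p_j$ is complemented in such a predual, so it is WCG too.
  As $p$ runs through the finite sums of the $p_i$, the contractions
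  $\varphi\mapsto p\varphi p$ converge pointwise to the identity of
  $\mathcal M_*$, and we conclude as before.
\end{proof}

Our embeddings will come from maps which move points by a bounded amount and
take finitely many values on balls. The passage from such maps to embeddings
is the usual construction from point-finite covers, as in \cite{pel,swi}. We
go through it because the constant matters.

\begin{proposition}\label{prop:embed}
  Let $X$ be a non-zero Banach space and $\rho\ge1$. Suppose that
  $q:X\to X$ satisfies $\|q(x)-x\|\le\rho$ for all $x$ and takes finitely
  many values on each closed ball of radius $1$. Then, for every $\theta>1$,
  the space $X$ embeds into $c_0^+(I)$ with distortion at most
  $\theta(2\rho+1)$, where $|I|\le\dens X$.
\end{proposition}

\begin{proof}
  For $r\in\{\theta^k:k\in\mathbb Z\}$ put $q_r(x)=rq(x/r)$, and let $I$ be
  the set of pairs $(r,z)$ with $z\in q_r(X)$. Since $X$ is covered by
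  $\dens X$ balls of radius $1$, we have $|I|\le\dens X$. For $(r,z)\in I$
  define
  \begin{align*}
    U_{r,z}&=\{x\in X:q_r(x)=z,\ \|x\|\ge 3r/2\},\\
    F_{r,z}(x)&=\max\{0,\,r-\dist(x,U_{r,z})\},
  \end{align*}
  where $F_{r,z}=0$ if $U_{r,z}$ is empty. These functions are non-negative
  and $1$-Lipschitz, and $U_{r,z}$ has diameter at most $2\rho r$.

  If $F_{r,z}(x)\ge t>0$, then $t\le r<2\|x\|$ and $z\in q_r(B(x,r))$. For
  fixed $x$ and $t$ this leaves finitely many pairs $(r,z)$. So
  $F=(F_{r,z})$ is a $1$-Lipschitz map into $c_0^+(I)$.

  Now let $x\ne y$, with $\|x\|\ge\|y\|$, and let $r$ be the largest integer
  power of $\theta$ such that $(2\rho+1)r\le\|x-y\|$. Then
  $\|x\|\ge\|x-y\|/2\ge3r/2$, so $x\in U_{r,z}$ for $z=q_r(x)$. Moreover
  $\dist(y,U_{r,z})\ge\|x-y\|-2\rho r\ge r$. Therefore
  \begin{equation*}
    \|F(x)-F(y)\|\ge F_{r,z}(x)-F_{r,z}(y)=r>\frac{\|x-y\|}{\theta(2\rho+1)}.
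    \qedhere
  \end{equation*}
\end{proof}

The density enters through one half of Kuratowski's characterisation of the
alephs \cite{kur}. Combinatorics of finite subsets of $\omega_n$ is also
behind the results of \cite{pr,akr}.

\begin{lemma}[Kuratowski]\label{lem:kur}
  Let $\kappa$ be an infinite cardinal and $|\Gamma|\le\kappa^{+n}$. There
  are sets $h(t)\subseteq\Gamma$, $t\in[\Gamma]^n$, of cardinality at most
  $\kappa$, such that every $B\in[\Gamma]^{n+1}$ has an element $\gamma$ with
  $\gamma\in h(B\setminus\{\gamma\})$.
\end{lemma}

\begin{proof}
  For $n=0$ take $h(\emptyset)=\Gamma$. For $n\ge1$, well-order $\Gamma$ so
  that each $\delta\in\Gamma$ has at most $\kappa^{+(n-1)}$ predecessors, and
  let $h^\delta$ be given by the inductive hypothesis for the set of these
  predecessors. Put $h(t)=h^{\max t}(t\setminus\{\max t\})$. If
  $B\in[\Gamma]^{n+1}$ and $\delta=\max B$, then some
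  $\gamma\in B\setminus\{\delta\}$ lies in
  $h^\delta(B\setminus\{\delta,\gamma\})=h(B\setminus\{\gamma\})$.
\end{proof}

Given $h$ as in the lemma, enumerate each $h(t)$ in order type at most
$\kappa$. For $\xi<\kappa$ let $h_\xi(t)$ consist of the elements whose index
is less than $\xi$, and put
\begin{equation*}
  H_\xi(S)=S\cup\bigcup_{t\in[S]^n}h_\xi(t)\qquad(S\subseteq\Gamma).
\end{equation*}
The $m$-th iterate $H_\xi^m(S)$ increases with each of $\xi$, $m$ and $S$.
It is finite whenever $\xi$ and $S$ are. We say that a finite set
$A\subseteq\Gamma$ is \emph{$\xi$-tight} if every $B\in[A]^{n+1}$ has an
element $\gamma$ with $\gamma\in h_\xi(B\setminus\{\gamma\})$. Every finite
set is $\xi$-tight for all sufficiently large $\xi<\kappa$.

The next lemma reduces an arbitrary family of conditions on a tight set to
$n$ of them. It rests on the relation between free sets and the breadth of a
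closure system, which is familiar in lattice theory (cf.\ \cite{dit}).

\begin{lemma}\label{lem:helly}
  Let $A$ be a $\xi$-tight set with $|A|\le m$, and let $\mathcal S$ be a
  non-empty family of subsets of $\Gamma$. Then there are
  $S_1,\dots,S_k\in\mathcal S$, with $0\le k\le n$, such that
  \begin{equation*}
    A\cap S_1\cap\dots\cap S_k\subseteq H^m_\xi(S)
    \quad\text{for every }S\in\mathcal S.
  \end{equation*}
\end{lemma}

\begin{proof}
  Given $S\in\mathcal S$, start from $A\cap S$ and iterate the operation
  $C\mapsto A\cap H_\xi(C)$. After at most $m$ steps this stabilises at a set
  $C(S)\subseteq A$, and
  \begin{equation*}
    A\cap S\subseteq C(S)\subseteq H^m_\xi(S),\qquad A\cap H_\xi(C(S))=C(S).
  \end{equation*}
  As $A$ is finite, we can choose $S_1,\dots,S_k\in\mathcal S$, with $k\ge0$
  as small as possible, such that
  \begin{equation*}
    A\cap C(S_1)\cap\dots\cap C(S_k)=\bigcap_{S\in\mathcal S}C(S).
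  \end{equation*}
  The required inclusions follow, and it remains to see that $k\le n$.

  By minimality, for each $i\le k$ there is $\gamma_i\in A\setminus C(S_i)$
  which belongs to $C(S_j)$ for all $j\ne i$. These points are distinct. If
  $k\ge n+1$, tightness applied to $B=\{\gamma_1,\dots,\gamma_{n+1}\}$ gives
  an $i$ with $\gamma_i\in h_\xi(B\setminus\{\gamma_i\})$. But
  $B\setminus\{\gamma_i\}\subseteq C(S_i)$, so
  $\gamma_i\in A\cap H_\xi(C(S_i))=C(S_i)$, a contradiction.
\end{proof}

Finally, for a family $(e_\gamma)_{\gamma\in\Gamma}$ in $X$, we denote by $Q$
the set of finitely supported functions $a:\Gamma\to\mathbb Q$, and we write
\begin{equation*}
  Ta=\sum_{\gamma\in\Gamma}a(\gamma)e_\gamma\qquad(a\in Q).
\end{equation*}
A \emph{truncation} of $a$ is a function of the form $a\chi_S$ with
$S\subseteq\Gamma$.

\section{Embeddings into \texorpdfstring{$c_0(\Gamma)$}{c0(Gamma)}}\label{sec:embed}

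Fix finite sets $R_1\subseteq R_2\subseteq\cdots$ which contain $0$ and whose
union is $\mathbb Q$, and let
\begin{equation*}
  K_m=\{a\in R_m^\Gamma:|\supp a|\le m\}.
\end{equation*}
The sets $K_m$ increase to $Q$. Each of them is stable under truncation and
compact in the product topology. Truncations need not define bounded
operators on $X$, but on $K_m$ we have the following substitute.

\begin{lemma}\label{lem:trunc}
  Let $(e_\gamma)_{\gamma\in\Gamma}$ be a null generating family of $X$, and
  let $x\in X$, $m\ge1$ and $\eta>0$. There is a finite set
  $S\subseteq\Gamma$ such that every $a\in K_m$ has a truncation $b$ with
  \begin{equation*}
    \supp b\subseteq S\quad\text{and}\quad\|x-Tb\|\le\|x-Ta\|+\eta.
  \end{equation*}
\end{lemma}

\begin{proof}
  For each $b\in K_m$ choose $f_b\in X^*$ with $\|f_b\|\le1$,
  $(f_b(e_\gamma))\in c_0(\Gamma)$ and $f_b(x-Tb)>\|x-Tb\|-\eta$. The set
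  $K_m$ is bounded in $\ell_1(\Gamma)$, so on $K_m$ the function
  $a\mapsto f_b(Ta)=\sum_\gamma a(\gamma)f_b(e_\gamma)$ is a uniform limit of
  functions of finitely many coordinates. Hence it is continuous, and
  \begin{equation*}
    W_b=\{a\in K_m:a\chi_{\supp b}=b,\ f_b(x-Ta)>\|x-Tb\|-\eta\}
  \end{equation*}
  is an open neighbourhood of $b$ in $K_m$. Finitely many sets
  $W_{b_1},\dots,W_{b_l}$ cover $K_m$. Let $S$ be the union of the supports
  of $b_1,\dots,b_l$. If $a\in W_{b_i}$, then $b_i$ is a truncation of $a$
  with the required properties.
\end{proof}

We can now construct the maps needed in Proposition~\ref{prop:embed}. Each
point of a dense set will be given a finite list, and we shall show that the
lists of all the points near $x$ share an element which is not far from $x$.

\begin{proposition}\label{prop:quant}
  Let $X$ have a null generating family $(e_\gamma)_{\gamma\in\Gamma}$ with
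  $|\Gamma|\le\aleph_n$, and let $\eps>0$. There is a map $q:X\to X$ which
  takes finitely many values on each closed ball of radius $1$ and satisfies
  \begin{equation*}
    \|q(x)-x\|\le2n+1+\eps\quad\text{for all }x\in X.
  \end{equation*}
\end{proposition}

\begin{proof}
  Put $\eta=\eps/(3n+1)$ and apply Lemma~\ref{lem:kur} with
  $\kappa=\aleph_0$. For $c\in Q$ let $m(c)$ be the least $m\ge1$ such that
  $c\in K_m$ and $\supp c$ is $m$-tight. Let $S_c$ be the finite set which
  Lemma~\ref{lem:trunc} provides for $Tc$, $m(c)$ and $\eta$. The list of $c$
  is the finite set
  \begin{equation*}
    L_c=\bigl\{b\in K_{m(c)}:\supp b\subseteq H^{m(c)}_{m(c)}(S_c)\bigr\}.
  \end{equation*}

  Fix $x\in X$. Since $T(Q)$ is dense, the set
  \begin{equation*}
    N(x)=\{c\in Q:\|x-Tc\|<1+\eta\}
  \end{equation*}
  is non-empty. Choose $a_0\in N(x)$ for which $m=m(a_0)$ is minimal, and put
  $A=\supp a_0$. Then $A$ is $m$-tight and $|A|\le m$. By
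  Lemma~\ref{lem:helly} there are $c_1,\dots,c_k\in N(x)$, with $0\le k\le n$,
  such that
  \begin{equation}\label{eq:helly}
    A\cap S_{c_1}\cap\dots\cap S_{c_k}\subseteq H^m_m(S_c)
    \quad\text{for every }c\in N(x).
  \end{equation}

  We define $a_1,\dots,a_k\in K_m$ one after another. The minimality of $m$
  gives $a_{j-1}\in K_m\subseteq K_{m(c_j)}$. So, by the choice of $S_{c_j}$,
  there is a truncation $a_j$ of $a_{j-1}$ with
  \begin{equation*}
    \supp a_j\subseteq S_{c_j}\quad\text{and}\quad
    \|Tc_j-Ta_j\|\le\|Tc_j-Ta_{j-1}\|+\eta.
  \end{equation*}
  Using the triangle inequality twice, we get
  \begin{align*}
    \|x-Ta_j\|&\le\|x-Ta_{j-1}\|+2\|x-Tc_j\|+\eta\\
    &\le\|x-Ta_{j-1}\|+2+3\eta.
  \end{align*}
  Set $q(x)=Ta_k$. Then
  \begin{equation*}
    \|x-q(x)\|\le1+\eta+n(2+3\eta)=2n+1+\eps.
  \end{equation*}

  The support of $a_k$ is contained in the left-hand side of
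  \eqref{eq:helly}, and $m\le m(c)$ for all $c\in N(x)$. It follows that
  \begin{equation}\label{eq:list}
    q(x)\in T(L_c)\quad\text{for every }c\in N(x).
  \end{equation}
  Given $x_0\in X$, take $c\in Q$ with $\|x_0-Tc\|<\eta$. Then $c\in N(x)$
  for every $x\in B(x_0,1)$, and \eqref{eq:list} shows that $q(B(x_0,1))$
  lies in the finite set $T(L_c)$.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $X$ be a subspace of a Banach space with a null generating family, for
  instance of a WCG space. If $\dens X\le\aleph_n$, then for every $\eps>0$
  the space $X$ embeds into $c_0^+(\omega_n)$ with distortion at most
  $4n+3+\eps$.
\end{theorem}

\begin{proof}
  As noted in Section~\ref{sec:prelim}, we may enlarge $X$ and assume that it
  has a null generating family of cardinality at most $\aleph_n$. By
  Proposition~\ref{prop:quant}, the hypothesis of
  Proposition~\ref{prop:embed} holds for every $\rho>2n+1$. Now choose $\rho$
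  and $\theta$ so that $\theta(2\rho+1)\le4n+3+\eps$.
\end{proof}

In view of Proposition~\ref{prop:examples}, and after a renorming in the case
of a norming basis, this gives the following.

\begin{corollary}\label{cor:classes}
  Let $X$ be a WCG space, a space with a norming Markushevich basis, an order
  continuous Banach lattice or the predual of a von Neumann algebra. Then
  every subspace of $X$ of density less than $\aleph_\omega$ admits a
  bi-Lipschitz embedding into some $c_0(\Gamma)$.
\end{corollary}

In the proof of Proposition~\ref{prop:quant} each passage to a successor
cardinal costs one more truncation. Our next goal is to show that this cost
is real. The example is built from ladder systems and the pressing down
lemma, both standard tools of infinite combinatorics.

Fix $n$. Let $E_0=\omega$ and, for $1\le k\le n$, let
\begin{equation*}
  E_k=\{\alpha<\omega_k:\cf\alpha=\omega_{k-1}\},
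\end{equation*}
which is a stationary subset of $\omega_k$. For $k\ge1$ and $\alpha\in E_k$
fix a strictly increasing cofinal map $g_\alpha:\omega_{k-1}\to\alpha$. Put
$E=E_0\times\dots\times E_n$. For $\delta=(\delta_0,\dots,\delta_n)\in E$ and
$0\le j\le k\le n$ define ordinals $p_{jk}(\delta)<\omega_k$ by
\begin{equation*}
  p_{jj}(\delta)=\delta_j,\qquad
  p_{jk}(\delta)=g_{\delta_k}\bigl(p_{j,k-1}(\delta)\bigr)\quad(j<k),
\end{equation*}
and let
\begin{equation*}
  v_j(\delta)=\bigl(j,p_{jj}(\delta),\dots,p_{jn}(\delta)\bigr),\qquad
  \sigma(\delta)=\{v_0(\delta),\dots,v_n(\delta)\}.
\end{equation*}
Note that $v_j(\delta)$ depends only on $\delta_j,\dots,\delta_n$. A
\emph{line} is a set of the form
\begin{equation*}
  \{\delta\in E:v_i(\delta)=v_i(\beta)\text{ for all }i\ne j\},
\end{equation*}
where $\beta\in E$ and $0\le j\le n$. We say that $\delta,\delta'\in E$ are
\emph{separated} if no set $\sigma(\beta)$, $\beta\in E$, meets both
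$\sigma(\delta)$ and $\sigma(\delta')$. In that case $\sigma(\delta)$ and
$\sigma(\delta')$ are disjoint.

\begin{lemma}\label{lem:ladder}
  If a map $\lambda$ defined on $E$ takes finitely many values on each line,
  then $\lambda(\delta)=\lambda(\delta')$ for some separated
  $\delta,\delta'\in E$.
\end{lemma}

\begin{proof}
  A \emph{$j$-tail} is an element of $E_j\times\dots\times E_n$, the only
  $(n+1)$-tail being the empty one. Let $\ell$ be a value of $\lambda$. Call
  a $0$-tail $\delta$ \emph{$\ell$-large} if $\lambda(\delta)=\ell$. Call a
  $(j+1)$-tail $t$ \emph{$\ell$-large} if the set of those $\alpha\in E_j$
  for which $(\alpha,t)$ is $\ell$-large is unbounded in $\omega_j$. Every
  $\ell$-large tail extends to some $\delta\in E$ with $\lambda(\delta)=\ell$.

  We first show, by induction on $j$, that each $j$-tail is $\ell$-large for
  some $\ell$. This is clear for $j=0$. Assume it for some $j\le n$, and fix
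  a $(j+1)$-tail $t$. For each $\alpha\in E_j$ choose $\ell_\alpha$ such that
  $(\alpha,t)$ is $\ell_\alpha$-large, and an extension $\delta^\alpha\in E$
  of $(\alpha,t)$ with $\lambda(\delta^\alpha)=\ell_\alpha$. It suffices to
  find an unbounded set of $\alpha$ for which the $\delta^\alpha$ lie on one
  line, because $\ell_\alpha$ is then constant on an unbounded subset.

  For $i>j$ the point $v_i(\delta^\alpha)$ does not depend on $\alpha$, and
  this is all we need when $j=0$. Let $j\ge1$, and consider the finitely many
  ordinals
  \begin{equation*}
    p_{ik}(\delta^\alpha),\qquad i<j,\quad i\le k\le j.
  \end{equation*}
  All of them are less than $\alpha$: for $k<j$ they are less than
  $\omega_{j-1}\le\alpha$, and for $k=j$ they lie in the range of $g_\alpha$.
  By the pressing down lemma they are all constant on a stationary subset of
  $E_j$. Together with $t$ they determine $v_i(\delta^\alpha)$ for every
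  $i<j$, so the induction is complete. In particular, we can fix $\ell$ such
  that the empty tail is $\ell$-large.

  Next we choose, for $k=n,n-1,\dots,0$, an ordinal $\xi_k<\omega_k$ and
  distinct $\delta_k,\delta'_k\in E_k$, both greater than $\xi_k$, such that
  the tails $(\delta_k,\dots,\delta_n)$ and $(\delta'_k,\dots,\delta'_n)$ are
  $\ell$-large. Once $\xi_k$ is known, such $\delta_k$ and $\delta'_k$ exist
  by the definition of largeness. We start with $\xi_n=0$. Suppose that
  $k\ge1$ and that $\delta_k,\delta'_k$ have been chosen. The set
  $G_k=\ran g_{\delta_k}\cap\ran g_{\delta'_k}$ has cardinality less than
  $\aleph_{k-1}$, since it is bounded in the larger of the ordinals
  $\delta_k,\delta'_k$. As $\omega_{k-1}$ is regular, we can take
  $\xi_{k-1}<\omega_{k-1}$ such that, whenever $\xi_{k-1}<\zeta<\omega_{k-1}$,
  both $g_{\delta_k}(\zeta)$ and $g_{\delta'_k}(\zeta)$ exceed $\xi_k$ and lie
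  outside $G_k$.

  We obtain $\delta,\delta'\in E$ with $\lambda(\delta)=\lambda(\delta')=\ell$.
  By induction on $k$, both $p_{jk}(\delta)$ and $p_{jk}(\delta')$ exceed
  $\xi_k$ for all $j\le k$. Consequently
  \begin{equation}\label{eq:avoid}
    p_{jk}(\delta)\notin\ran g_{\delta'_k}\quad\text{and}\quad
    p_{jk}(\delta')\notin\ran g_{\delta_k}\qquad(j<k).
  \end{equation}
  Suppose that $v_j(\beta)=v_j(\delta)$ and $v_k(\beta)=v_k(\delta')$ for some
  $\beta\in E$ and some $j,k$. By symmetry we may assume $j\le k$. We have
  $\beta_j=\delta_j$ and $\beta_k=\delta'_k$, so $j\ne k$. But then
  $p_{jk}(\delta)=p_{jk}(\beta)\in\ran g_{\delta'_k}$, against
  \eqref{eq:avoid}. Thus $\delta$ and $\delta'$ are separated.
\end{proof}

To turn this into a bound on the distortion we use two parallel copies of a
configuration, a device taken from the separable lower bounds in
\cite{pel,kl}.

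\begin{theorem}\label{thm:sharp}
  For every $n$ there is a Banach space $X_n$, isomorphic to
  $\ell_2(\omega_n)$, such that for any set $I$:
  \begin{enumerate}
  \item\label{sharp:pos} every bi-Lipschitz embedding of $X_n$ into
    $c_0^+(I)$ has distortion at least $4n+3$;
  \item\label{sharp:all} every bi-Lipschitz embedding of $X_n$ into $c_0(I)$
    has distortion at least $2n+2$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\Sigma$ be the family of all non-empty subsets of the sets
  $\sigma(\delta)$, $\delta\in E$. It has cardinality $\aleph_n$. Let
  $(e_\tau)_{\tau\in\Sigma}$ be the unit vector basis of $\ell_2(\Sigma)$,
  with coordinate functionals $e_\tau^*$. For $\delta\in E$ put
  \begin{equation*}
    f_\delta=\sum_{\emptyset\ne\tau\subseteq\sigma(\delta)}e_\tau^*,\qquad
    w_\delta=\sum_{\emptyset\ne\tau\subseteq\sigma(\delta)}(-1)^{|\tau|+1}e_\tau.
  \end{equation*}
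  By the binomial formula, $f_\delta(w_\beta)=1$ if $\sigma(\delta)$ meets
  $\sigma(\beta)$, and $f_\delta(w_\beta)=0$ otherwise. Let $Y$ be
  $\ell_2(\Sigma)$ with the equivalent norm
  \begin{equation*}
    \|y\|=\max\Bigl\{2^{-n-2}\|y\|_2,\
    \sup_{\delta,\delta'\text{ separated}}|f_\delta(y)-f_{\delta'}(y)|\Bigr\},
  \end{equation*}
  and let $X_n=Y\oplus_1\R$.

  For $\beta\in E$ and $0\le j\le n$ consider the vectors
  \begin{equation*}
    x_\beta=2\sum_{i=0}^ne_{\{v_i(\beta)\}}-w_\beta,\qquad
    u_{\beta,j}=2\sum_{i\ne j}e_{\{v_i(\beta)\}}.
  \end{equation*}
  The difference $x_\beta-u_{\beta,j}=2e_{\{v_j(\beta)\}}-w_\beta$ has
  Euclidean norm at most $2^{n+2}$. The value of $f_\delta$ at this
  difference is $\pm1$ if $\sigma(\delta)$ meets $\sigma(\beta)$, and $0$
  otherwise. For separated $\delta,\delta'$ at most one of
  $f_\delta,f_{\delta'}$ is therefore non-zero at it, and so
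  \begin{equation}\label{eq:near}
    \|x_\beta-u_{\beta,j}\|\le1.
  \end{equation}
  On the other hand, $f_\delta(x_\delta)=2n+1$, while $f_\delta(x_{\delta'})=0$
  if $\sigma(\delta)$ and $\sigma(\delta')$ are disjoint. Hence, for
  separated $\delta,\delta'$,
  \begin{equation}\label{eq:far}
    \|x_\delta-x_{\delta'}\|\ge(f_\delta-f_{\delta'})(x_\delta-x_{\delta'})=4n+2.
  \end{equation}

  Let $F=(F_i)_{i\in I}:X_n\to c_0(I)$ satisfy
  $\|x-y\|\le\|F(x)-F(y)\|\le D\|x-y\|$ for all $x,y$, and fix $t>0$ and
  $\eps>0$. For $\delta\in E$ put
  \begin{align*}
    J(\delta)&=\bigl\{i\in I:\max\{|F_i(x_\delta,0)|,|F_i(x_\delta,t)|\}>D+\eps\bigr\},\\
    \lambda(\delta)&=\Bigl(J(\delta),
    \bigl(\lfloor F_i(x_\delta,t)/\eps\rfloor\bigr)_{i\in J(\delta)}\Bigr).
  \end{align*}
  Along the line determined by $\beta$ and $j$, the vector $u_{\delta,j}$ is
  constantly equal to $u=u_{\beta,j}$. By \eqref{eq:near}, for $\delta$ on
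  this line $J(\delta)$ is contained in the finite set
  \begin{equation*}
    \bigl\{i\in I:\max\{|F_i(u,0)|,|F_i(u,t)|\}>\eps\bigr\},
  \end{equation*}
  and $\|F(x_\delta,t)\|\le\|F(u,t)\|+D$. So $\lambda$ takes finitely many
  values on each line, and Lemma~\ref{lem:ladder} yields separated
  $\delta,\delta'$ with $\lambda(\delta)=\lambda(\delta')$. Write
  $J=J(\delta)=J(\delta')$ and $d_i=|F_i(x_\delta,0)-F_i(x_{\delta'},t)|$. By
  \eqref{eq:far},
  \begin{equation*}
    4n+2+t\le\sup_{i\in I}d_i.
  \end{equation*}
  If $i\in J$, then
  \begin{equation*}
    d_i\le|F_i(x_\delta,0)-F_i(x_\delta,t)|+\eps\le Dt+\eps.
  \end{equation*}
  If $i\notin J$, then $d_i\le2(D+\eps)$, and even $d_i\le D+\eps$ when $F$
  takes values in $c_0^+(I)$. In the latter case the choice $t=1$ gives
  $4n+3\le D+\eps$. In general, the choice $t=2$ gives $4n+4\le2D+2\eps$.
  Letting $\eps\to0$ proves (\ref{sharp:pos}) and (\ref{sharp:all}).
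\end{proof}

By \cite[Corollary~21]{hjs}, a normed space of non-trivial cotype and density
at least $\aleph_\omega$ has no uniform or coarse embedding into any
$c_0(\Gamma)$. A bi-Lipschitz embedding is both uniform and coarse, so
Theorem~\ref{thm:main} completes the picture for the following spaces.

\begin{theorem}\label{thm:summary}
  Let $X$ be a Banach space of non-trivial cotype which is isomorphic to a
  subspace of a space with a null generating family. Then these conditions
  are equivalent:
  \begin{enumerate}
  \item $X$ embeds bi-Lipschitzly into some $c_0(\Gamma)$;
  \item $X$ embeds uniformly into some $c_0(\Gamma)$;
  \item $X$ embeds coarsely into some $c_0(\Gamma)$;
  \item $\dens X<\aleph_\omega$.
  \end{enumerate}
\end{theorem}

\begin{rem}
  Theorem~\ref{thm:summary} covers all superreflexive spaces and all preduals
  of von Neumann algebras, the latter having cotype $2$. It also covers every
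  Banach lattice of non-trivial cotype, because such a lattice does not
  contain $c_0$ and is therefore order continuous. Thus the unconditional
  basis or weak unit required in \cite[Corollary~26]{hjs} can be dispensed
  with.
\end{rem}

\begin{rem}
  Some linear hypothesis is needed in Theorem~\ref{thm:main}, as the example
  $C[0,\omega_1]$ of \cite{phk} shows. Read in the other direction,
  Corollary~\ref{cor:classes} implies that $C[0,\omega_1]$ does not embed
  uniformly into any space with a norming Markushevich basis, since the image
  would span a subspace of density at most $\aleph_1$. This is a non-linear
  form of the theorem of Alexandrov and Plichko \cite{ap} that $C[0,\omega_1]$
  has no such basis.
\end{rem}

\section{Point character of Plichko spaces}\label{sec:pc}

A cover of a normed space $X$ is \emph{uniform} if, for some $r>0$, every
open ball of radius $r$ is contained in one of its members. It is
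\emph{bounded} if the diameters of its members are bounded. For
infinite-dimensional $X$, the \emph{reduced point character} $\rpc X$ is the
least infinite cardinal $\kappa$ for which there is a bounded uniform cover
such that each point lies in fewer than $\kappa$ members (see
\cite[Definition~7 and Fact~9]{hjs}). It is an isomorphic invariant, and it
does not increase when we pass to a subspace. The space $X$ embeds into some
$c_0(\Gamma)$ exactly when $\rpc X=\aleph_0$ \cite[Theorem~14]{hjs}.

A Banach space is \emph{Plichko} if it has a linearly dense family
$(e_\gamma)_{\gamma\in\Gamma}$ for which
\begin{equation*}
  Z=\bigl\{f\in X^*:\{\gamma\in\Gamma:f(e_\gamma)\ne0\}\text{ is countable}\bigr\}
\end{equation*}
is norming (see \cite{kal}). Spaces with a null generating family are
Plichko, and so are weakly Lindel\"of determined spaces and $C[0,\omega_1]$.
When infinite lists are allowed, the argument of Section~\ref{sec:embed}
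works in this larger class. The role of Lemma~\ref{lem:trunc} is played by
the usual closing-off argument.

\begin{lemma}\label{lem:count}
  Suppose that the subspace $Z$ above is $1$-norming. For every $x\in X$
  there is a countable set $S\subseteq\Gamma$ such that
  \begin{equation*}
    \|x-T(a\chi_S)\|\le\|x-Ta\|\quad\text{for all }a\in Q.
  \end{equation*}
\end{lemma}

\begin{proof}
  For each $b\in Q$ choose a countable subset $Z_b$ of the unit ball of $Z$
  with $\sup_{f\in Z_b}f(x-Tb)=\|x-Tb\|$. The set $\Gamma_b$ of those $\gamma$
  for which $f(e_\gamma)\ne0$ for some $f\in Z_b$ is countable. Put
  $S_0=\emptyset$ and
  \begin{equation*}
    S_{k+1}=S_k\cup\bigcup\{\Gamma_b:b\in Q,\ \supp b\subseteq S_k\},
  \end{equation*}
  and let $S=\bigcup_kS_k$. If $a\in Q$ and $b=a\chi_S$, then
  $\Gamma_b\subseteq S$. So $f(x-Tb)=f(x-Ta)\le\|x-Ta\|$ for all $f\in Z_b$.
\end{proof}

In the next theorem $\kappa$ may be singular.

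\begin{theorem}\label{thm:pc}
  Let $X$ be an infinite-dimensional subspace of a Plichko space, and let
  $\kappa$ be an uncountable cardinal. If $\dens X\le\kappa^{+n}$ for some
  $n$, then $\rpc X\le\kappa$.
\end{theorem}

\begin{proof}
  The space $X$ lies in the closed linear span of at most $\kappa^{+n}$ of
  the generating vectors. Passing to this span and renorming it, we may
  assume that $(e_\gamma)_{\gamma\in\Gamma}$ is linearly dense in $X$, that
  $|\Gamma|\le\kappa^{+n}$, and that $Z$ is $1$-norming. Apply
  Lemma~\ref{lem:kur} with this $\kappa$. For $c\in Q$, let $\xi(c)$ be the
  least $\xi<\kappa$ such that $\supp c$ is $\xi$-tight, let $S_c$ be the
  countable set given by Lemma~\ref{lem:count} for $Tc$, and put
  \begin{equation*}
    L_c=\Bigl\{b\in Q:\supp b\subseteq\bigcup_{m\ge0}H^m_{\xi(c)}(S_c)\Bigr\}.
  \end{equation*}
  Then $|L_c|\le\max\{\aleph_0,|\xi(c)|\}<\kappa$.

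  Given $x\in X$, let $N(x)=\{c\in Q:\|x-Tc\|<2\}$. Choose $a\in N(x)$ with
  $\xi(a)$ minimal, and put $A=\supp a$. Lemma~\ref{lem:helly} gives
  $c_1,\dots,c_k\in N(x)$, with $0\le k\le n$, such that
  \begin{equation*}
    B=A\cap S_{c_1}\cap\dots\cap S_{c_k}\subseteq H^{|A|}_{\xi(a)}(S_c)
    \quad\text{for every }c\in N(x).
  \end{equation*}
  Set $q(x)=T(a\chi_B)$. As $\xi(a)\le\xi(c)$, we have $q(x)\in T(L_c)$ for
  every $c\in N(x)$. By the choice of $S_{c_j}$, each $b\in Q$ satisfies
  \begin{equation*}
    \|x-T(b\chi_{S_{c_j}})\|\le\|x-Tb\|+2\|x-Tc_j\|\le\|x-Tb\|+4.
  \end{equation*}
  Applying this $k$ times, we get $\|x-q(x)\|\le4n+2$. If $x_0\in X$ and
  $\|x_0-Tc\|<1$, then $c\in N(x)$ for all $x\in B(x_0,1)$. Hence $q$ takes
  fewer than $\kappa$ values on $B(x_0,1)$.

  Consider now the sets
  \begin{equation*}
    V_z=\{y\in X:\dist(y,q^{-1}(z))<1\},\qquad z\in q(X).
  \end{equation*}
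  Each $V_z$ is contained in $B(z,4n+3)$, and $V_{q(x)}$ contains the open
  ball of radius $1$ about $x$. So they form a bounded uniform cover.
  Moreover, $x_0\in V_z$ implies $z\in q(B(x_0,1))$, so each point lies in
  fewer than $\kappa$ of them.
\end{proof}

\begin{corollary}\label{cor:pc}
  Let $X$ be a subspace of a Plichko space. If $X$ has non-trivial cotype and
  $\dens X=\aleph_{\alpha+n}$, where $\alpha>0$ is a limit ordinal, then
  $\rpc X=\aleph_\alpha$. In particular, this holds for subspaces of
  $L_p(\mu)$, for every measure $\mu$ and every $1\le p<\infty$.
\end{corollary}

\begin{proof}
  Theorem~\ref{thm:pc} gives $\rpc X\le\aleph_\alpha$. By
  \cite[Theorem~19]{hjs}, every normed space of non-trivial cotype and
  density at least $\aleph_\alpha$ has $\rpc X\ge\aleph_\alpha$. The spaces
  $L_p(\mu)$ have non-trivial cotype, and they are Plichko by
  Proposition~\ref{prop:examples}(\ref{ex:lat}).
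\end{proof}

For subspaces of $L_p(\mu)$ with $p>2$, $n\ge1$ and $\aleph_\alpha$ singular,
\cite[Corollary~25]{hjs} gave only
$\aleph_\alpha\le\rpc X\le\aleph_{\alpha+1}$. For densities below
$\aleph_\omega$, Theorem~\ref{thm:pc} says that every Plichko space has a
point-countable bounded uniform cover, and $C[0,\omega_1]$ shows that one
cannot ask for a point-finite one.

We have not determined the optimal distortion when the target is the whole of
$c_0(\Gamma)$ rather than its positive cone. For WCG spaces of density
$\aleph_n$, Theorems~\ref{thm:main} and~\ref{thm:sharp} place it between
$2n+2$ and $4n+3$. When $n=0$ the lower bound is the correct value, by
\cite{kl}.

\end{document}
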